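\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Randers norms and the rotating Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rotating Kepler problem, fiberwise convexity, flag curvature}

\begin{abstract}
Cieliebak, Frauenfelder and van Koert showed that below the critical
energy the regularized rotating Kepler problem is a Finsler geodesic
flow on the two-sphere, and that its flag curvature takes negative
values at some energies. We give short proofs of both results.
Convexity holds because the fundamental function is a maximum of
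Randers norms. Negative curvature, originally found by computer algebra,
is read off by hand from a single Jacobi field.
\end{abstract}

\maketitle

\section{Introduction}

Seen from a frame turning with angular velocity $a>0$, planar Kepler
motion is governed by
$$
   H(p,q)=\frac{|p|^2}{2}+a\la p^\perp,q\ra-\frac1{|q|},
   \qquad p^\perp=(p_2,-p_1).
$$
The critical value of $H$ is $-\frac32a^{2/3}$. Each lower level
$\{H=-c\}$ has one component $\Sigma$ on which $q$ is bounded. Following
Moser \cite{M}, one regards $p$ as a point of
$S^2=\R^2\cup\{\infty\}$ and $q$ as a covector at $p$, and regularizes
the collisions by taking the closure $\overline\Sigma$ in $T^*S^2$.
Albers, Frauenfelder, van Koert and Paternain \cite{AFKP} proved that
such hypersurfaces are fiberwise starshaped, even in the restricted
three body problem. We call $\overline\Sigma$ {\em fiberwise convex} if
it is the level $\{F^*=1\}$ of a function which is positively
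homogeneous of degree one in the fibers and, away from the zero section,
is smooth and positive with $\Hess_q\frac12{F^*}^2$ positive definite.
The fibers of $\overline\Sigma$ are then closed curves of positive
curvature around the origin, and the {\em fundamental function} $F^*$ is
Legendre dual to a Finsler metric. The main result of Cieliebak,
Frauenfelder and van Koert \cite{CFK} reads as follows.

\medskip\noindent
\textbf{Theorem~A:} \emph{For all $a>0$ and $c>\frac32a^{2/3}$ the
hypersurface $\overline\Sigma\subset T^*S^2$ is fiberwise convex.}
\medskip

The proof in \cite{CFK}, which is the only earlier one known to us,
evaluates the Hessian of $H$ on a tangent vector of the fiber curve,
turns the result into a trigonometric polynomial, and estimates this
polynomial at its two types of critical points. From \cite{CFK} we keep
the reduction to a family of plane curves and the formula for $F^*$,
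both of which are rederived below. The new point is that the expression
under the square root in $F^*$ is the squared length of a simple vector.
This exhibits $F^*$ in each fiber as a maximum of Randers norms, each of
them a positive multiple of $|q|$ plus a linear function, and convexity
follows without computing any derivative of $H$ or $F^*$. (One could also
verify convexity from the differential criterion for
$(\alpha,\beta)$-norms in \cite{CS}; we do not use it.)

For $a=0$ the metric is round. The second result of \cite{CFK} is that
rotation can destroy the positivity of the curvature. We prove it with
an explicit range of energies.

\medskip\noindent
\textbf{Theorem~B:} \emph{If
$\frac32a^{2/3}<c\leq\frac{29}{18}a^{2/3}$, then the flag curvature is
negative at some point of $\Sigma$.}
\medskip

In \cite{CFK} the curvature at points with $\la p,q\ra=0$ is obtained
from the spray coefficients by a MAPLE program. The output has about
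fifty terms, and its sign is seen from plots. We use instead the
classical fact that a Killing field is a Jacobi field along each
geodesic; for Killing fields on Finsler surfaces see Bryant, Huang and
Mo \cite{BHM}. This gives a formula with three terms
(Proposition~\ref{prop:K}). Apart from the Legendre transform, the Jacobi
equation is all we need from Finsler geometry.

Let us finally mention some later work around Theorem~A. It enters the
computation of Conley--Zehnder indices in \cite{AFFK}. Its analogue holds
for Hill's lunar problem, by a theorem of Lee \cite{L}, whereas Kim
\cite{K} showed that it can fail for Euler's problem of two fixed centers.

\section{A maximum of Randers norms}

Given $C>0$ and $b\in\R^2$ with $|b|<C^2$, define
$$
   N_{C,b}(q):=C|q|+\sqrt{C^2|q|^2+|q|\la b,q\ra}.
$$
For $q\neq0$ the radicand is positive, so $N_{C,b}(q)$ is positive and
depends smoothly on $(C,b,q)$.

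\begin{lemma}\label{lem:max}
The Hessian of $\frac12N_{C,b}^2$ is positive definite on
$\R^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $|b|=C^2\sin2\phi$ with $0\leq\phi<\pi/4$, and put $A=C\cos\phi$
and $w=b/(2A)$. Then $|w|=C\sin\phi<C$. Since $A^2+|w|^2=C^2$ and
$2Aw=b$, the radicand is the squared length of $Aq+|q|w$. Hence
$N=N_{C,b}$ satisfies
\begin{equation}\label{eq:max}
   N(q)=C|q|+\bigl|Aq+|q|w\bigr|
   =\max_{|e|=1}\Bigl(\bigl(C+\la e,w\ra\bigr)|q|+A\la e,q\ra\Bigr).
\end{equation}
All the coefficients $C+\la e,w\ra$ are positive, so $N$ is convex.

Moreover, at any $q_0\neq0$ one of the functions in the maximum touches
$N$ from below. Thus $\Hess N(q_0)$ is at least a positive multiple of
the Hessian of the Euclidean norm, which is positive on all vectors not
parallel to $q_0$. As $dN(q_0)q_0=N(q_0)>0$, the form
$\Hess\frac12N^2=N\Hess N+dN\otimes dN$ is positive definite at $q_0$.
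\end{proof}

\section{The regularized energy hypersurface}\label{sec:A}

\begin{proof}[Proof of Theorem~A]
Put $C=\frac14(|p|^2+2c)$ and $b=ap^\perp$, so that
$H+c=2C+\la b,q\ra-1/|q|$. The inequality of arithmetic and geometric
means gives
$$
   C>\frac{|p|^2+a^{2/3}+a^{2/3}+a^{2/3}}{4}\geq\sqrt{a|p|},
   \qquad\text{hence}\qquad |b|<C^2.
$$
Write $q=\theta/u$ with $|\theta|=1$ and $u>0$. Then $H=-c$ is a
quadratic equation in $u$, with roots
$$
   u=C\pm\sqrt{C^2+\la b,\theta\ra}.
$$
So the energy level splits into two relatively open parts, $u<C$ and
$u>C$. The smaller root is positive exactly when $\la b,\theta\ra<0$ and
tends to $0$ with $\la b,\theta\ra$. Hence every point of the first part
lies on an arc of the level along which $|q|\to\infty$. The second part
is a graph over $\{(p,\theta)\}=\R^2\times S^1$ on which
$|q|<1/C\leq 2/c$. It is therefore the bounded component:
\begin{equation}\label{eq:Sigma}
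   \Sigma=\{H=-c,\ C|q|<1\}=\{F^*=1\},\qquad F^*(p,q):=N_{C,b}(q).
\end{equation}

Near $p=\infty$ we use the chart $p=x/|x|^2$, whose fiber coordinate
$\xi$ is given by $q=|x|^2\xi-2\la x,\xi\ra x$. Then $|q|=|x|^2|\xi|$
and $\la p^\perp,q\ra=\la x^\perp,\xi\ra$, so
$$
   F^*=N_{\tilde C,\tilde b}(\xi),\qquad
   \tilde C=\tfrac14(1+2c|x|^2),\qquad \tilde b=a|x|^2x^\perp.
$$
The ratio $|\tilde b|/\tilde C^2$ equals $|b|/C^2<1$ for $x\neq0$ and
vanishes at $x=0$. Thus $F^*$ extends over $p=\infty$, smoothly off the
zero section, and its unit level in $T^*S^2$ is $\overline\Sigma$.
Lemma~\ref{lem:max} applies in every fiber.
\end{proof}

The dimension played no role. With $p^\perp=(p_2,-p_1,0)$ the same proof
covers the spatial problem.

\section{The rotational Jacobi field}

Replacing $(p,q)$ by $(a^{1/3}p,a^{-2/3}q)$ turns the parameters $(a,c)$
into $(1,ca^{-2/3})$ and multiplies $\la q,dp\ra$, hence the Finsler
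metric, by a positive constant. The sign of the flag curvature $K$ is
unaffected, so from now on $a=1$.

We use the Jacobi equation in the following form, see
\cite[Chapter~5]{BCS}. Let $\gamma$ be a unit speed geodesic of a Finsler
surface, $g$ the fundamental tensor at $\gamma'$, and $n$ a $g$-unit
normal field along $\gamma$. If $Y$ is the variation field of a family of
geodesics, for instance a Killing field, then $J=g(n,Y)$ satisfies
\begin{equation}\label{eq:Jacobi}
   J''+KJ=0.
\end{equation}
Under the Legendre transform the inverse of $g$ is
$g^*=\Hess_q\frac12{F^*}^2$, see \cite[Section~14.8]{BCS}. So, up to
sign, $J=\la\nu,Y\ra/\sqrt{g^*(\nu,\nu)}$ for any nowhere vanishing
covector field $\nu$ along $\gamma$ that annihilates $\gamma'$.

In our case $F^*$ is invariant under rotations, which gives the Killing
field $Y=-p^\perp$ and the integral $L=\la p^\perp,q\ra$. We abbreviate
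$$
   r=|q|,\qquad m=1+Lr,\qquad k=2(c+L).
$$
On $\{H=-c\}$ we have $r|p|^2=2-kr$ and $m=2(1-Cr)$. In view of
\eqref{eq:Sigma}, the component $\Sigma$ is the part of this level where
$m>0$.

\begin{lemma}\label{lem:J}
Along a unit speed geodesic in $S^2\setminus\{\infty\}$ we have
\begin{equation}\label{eq:r}
   m^2r''+mL{r'}^2=1-kr,
\end{equation}
and the Jacobi equation \eqref{eq:Jacobi} has the solution
$$
   J=r'\psi,\qquad \psi=\sqrt{\frac{m}{1-2r^2{r'}^2}}.
$$
\end{lemma}

\begin{proof}
On $\Sigma$ we have $\la q,F^*_q\ra=1$ and $\la q,H_q\ra=m/r$. Hence
$F^*-1=\lambda(H+c)$ near $\Sigma$, for a smooth function $\lambda$ which
equals $r/m$ on $\Sigma$. The geodesic equations $p'=F^*_q$, $q'=-F^*_p$
become
$$
   p'=\frac rm\Bigl(p^\perp+\frac q{r^3}\Bigr),\qquad
   q'=-\frac rm\bigl(p-q^\perp\bigr).
$$
They give $mr'=-\la p,q\ra$ and then the Lagrange--Jacobi identity
$m(mr')'=r|p|^2-1$, which is \eqref{eq:r}.

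In the orthonormal basis $q/r$, $q^\perp/r$ we have
$$
   p^\perp=\frac1r(L,-mr'),\qquad p'=\frac1r(1,-rr'),\qquad
   \Hess_qH=\frac1{r^3}\begin{pmatrix}-2&0\\0&1\end{pmatrix}.
$$
The covector $\nu=(rr',1)$ annihilates $p'=F^*_q$, so it is tangent to
the fiber of $\Sigma$. Therefore
$$
   g^*(\nu,\nu)=\Hess_qF^*(\nu,\nu)=\frac rm\Hess_qH(\nu,\nu)
   =\frac{1-2r^2{r'}^2}{mr^2},
$$
and this is positive by Theorem~A. Finally,
$\la\nu,Y\ra=(m-Lr)r'/r=r'/r$.
\end{proof}

\section{The flag curvature at the apsides}

\begin{proposition}\label{prop:K}
Let $(p,q)\in\Sigma$ satisfy $\la p,q\ra=0$ and
$z:=(1-r|p|^2)/m\neq0$. Then at this point
$$
   m^2K=k-\tfrac52Lz-6r^2z^2.
$$
\end{proposition}

\begin{proof}
Let the geodesic pass through the point at time $s=0$. Since $r'(0)=0$
and \eqref{eq:r} is invariant under $s\mapsto-s$, the functions $r$ and
$\psi$ are even. At $s=0$, equation \eqref{eq:r}, its second derivative,
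and the second derivative of $\log\psi$ give respectively
$$
   r''=-\frac zm,\qquad
   m^2r^{(4)}+4mL{r''}^2=-kr'',\qquad
   \frac{\psi''}{\psi}=\frac{Lr''}{2m}+2r^2{r''}^2.
$$
Now $J(0)=0$ and $J'(0)=r''\psi\neq0$. Differentiating \eqref{eq:Jacobi}
once, we find at $s=0$
$$
   K=-\frac{J'''}{J'}=-\frac{r^{(4)}}{r''}-3\frac{\psi''}{\psi}
   =\frac k{m^2}+\frac{5Lr''}{2m}-6r^2{r''}^2.
$$
It remains to insert $r''=-z/m$.
\end{proof}

For example, at $p=0$ we have $L=0$, $r=1/c$ and $m=z=1$, so that
$K=2c-6/c^2$. This agrees with the value at that point of the computer
generated expression in \cite[Section~6.1]{CFK}.

\begin{proof}[Proof of Theorem~B]
At the point $q=(r,0)$, $p=(0,-\frac1{2r})$ we have
$$
   \la p,q\ra=0,\qquad L=-\frac12,\qquad
   -H=\frac12+\frac1r-\frac1{8r^2}.
$$
The last expression is $\frac{29}{18}$ for $r=\frac34$ and
$\frac{11}8<\frac32$ for $r=1$. So it takes any given value
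$c\in(\frac32,\frac{29}{18}]$ at some $r\in[\frac34,1)$. For this $r$,
$$
   0<m=1-\frac r2\leq\frac58,\qquad
   1-r|p|^2=1-\frac1{4r}\geq\frac23,\qquad
   k=2c-1\leq\frac{20}9.
$$
In particular the point lies on $\Sigma$, and $z\geq\frac{16}{15}$. As
$\frac54z-\frac{27}8z^2$ is decreasing in this range,
Proposition~\ref{prop:K} yields
\[
   m^2K\leq\frac{20}9+\frac54z-\frac{27}8z^2
   \leq\frac{20}9+\frac43-\frac{96}{25}=-\frac{64}{225}<0.\qedhere
\]
\end{proof}

\end{document}
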